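\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A\arabic{lemma}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{exam}{Example}
\newenvironment{example}{\begin{exam}}{\hfill$\triangleleft$\end{exam}}
\newtheorem{rema}{Remark}
\newenvironment{remark}{\begin{rema}}{\hfill$\triangleleft$\end{rema}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pobj}{\pi_T^{\mathrm{obj}}}

\begin{document}

\title{Belief identification with unrestricted stakes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Under state-dependent expected utility, bets reveal only the product of beliefs and utilities. A proxy separates the two if the agent is assumed to have no stakes in it. I characterize what can be identified without this assumption, requiring a correct answer for every utility function and almost every belief. A restriction on observed preferences identifies the belief if and only if it is \textit{thin}: a random change in the value of prizes at the relevant realization of the proxy would refute it with probability one. For a smooth restriction, the belief is its vector of normalized elasticities. For a restriction with tolerance $\varepsilon$, the error is of order at most $\sqrt{\varepsilon}$, and this rate is sharp. In a population, individual beliefs are identified on the singular part of the distribution of preferences, and are wholly unidentified on the rest. Sufficiently rich proxies therefore overcome finite-dimensional heterogeneity in stakes, even when its form is unknown.
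\end{abstract}

\section{Introduction}

\subsection{Background}

The theories of \citet{Savage} and \citet{AA} read an agent's beliefs off her bets. This reading presupposes that a prize is worth the same in every state. Otherwise, any full-support belief explains her choices once utilities are suitably rescaled \citep{KSV,SSK}. Aumann's example, in his correspondence with Savage \citep[reprinted in][]{Dreze}, concerns a gravely ill spouse. I will use the version in \citet{Tsakas}. A wife bets heavily on her husband's recovery, and we cannot tell whether she is optimistic or has little use for money unless he recovers.

\citet{Tsakas} shows that ordinary bets suffice if they can also depend on a \textit{proxy}, such as the arm of a clinical trial to which the husband is assigned. His theorem has two main premises. The wife has no stakes in the arm once her husband's health is given, and she accepts the announced assignment probabilities. As he stresses, choices cannot verify either premise. The first may fail if the drug has side effects, or if ``recovery'' lumps together outcomes that she values differently and whose relative likelihood the drug affects.

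The underlying question is therefore still open: \textit{when do choices identify beliefs, if we are unwilling to assume anything about what the agent has stakes in?}

\subsection{Contribution}

If we insist on being right about every conceivable agent, the rescaling argument says that the answer is never. I ask instead for a rule that is right for \textit{every} utility function and \textit{almost every} belief. Under this standard the question has an exact answer.

Consider a trial with a placebo and two drugs. For each arm, record the wife's betting weights on recovery and on non-recovery. This gives three points in the plane. Suppose that they turn out to be collinear. As her belief about recovery under the placebo varies, her placebo point moves along a line which is determined by her stakes. If that line differs from the line through the two drug points, the two meet at most once. So either her belief has one exceptional value, or the observed line is her own. In the second case, her position on it reveals her belief. Nothing was assumed about her utility.

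My main result (Theorem \ref{T:main}) shows that collinearity is inessential. Any set of preferences can take the place of the line, however irregular, provided that it is thin in the sense described in the abstract. No other set can. The analyst does not need a model that explains why the agent's preferences lie in the set. When the set is described by a smooth equation, the belief is given by an explicit formula (Theorem \ref{T:formula}). When it is only approximately thin, the belief is approximately identified, at a rate that I determine (Theorem \ref{T:stable}).

With data on a population, the analyst need not propose a set at all. Assume only that beliefs have a density conditional on the agents' other characteristics. Then the observed distribution of preferences splits canonically into two parts. On one, the belief of almost every individual is identified. On the other, any conditional density of beliefs is consistent with the data (Theorem \ref{T:population}). If stakes vary across people in at most $k$ dimensions, and there are at least $k+2$ arms, then almost every agent's beliefs are identified in all but at most $k$ arms (Theorem \ref{T:dimension}). In particular, with countably many unknown profiles of stakes, a binary proxy identifies beliefs over any finite state space, even though everyone may have stakes in the proxy.

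\subsection{Literature}

One stream of work separates beliefs from utilities by means of additional data or assumptions; see \citet{Baccelli} for a discussion. It uses hypothetical preferences \citep{KSV}, actions that influence the state \citep{Dreze,Karni2011}, large prizes and bounded utilities \citep{Karni1999}, contingent menus \citep{Sadowski}, or stochastic choice under different information treatments \citep{Lu}. The closest paper is \citet{Tsakas}, whose choice domain I adopt. His theorem holds for every belief, given assumptions on utility and on the marginal belief about the proxy. Mine dispense with those assumptions, at the cost of a null set of beliefs. To my knowledge, a necessary and sufficient condition for identification with unrestricted stakes has not been given before.

A second stream concerns generic identification within a specified model. \citet{JLP} recover probabilities from state prices, and \citet{ED} recover distributions from selected samples. My examples use overidentifying restrictions in the manner of \citet{Sargan}, and discarding a null set of beliefs parallels the justification of faithfulness in causal inference \citep{Meek}. The difference is that I maintain no model of utility, and I characterize all the restrictions on the data that can be used in this way.

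The geometry comes from a third stream. \citet{ACP} prove that a planar null set has a tangent field which almost everywhere on the set agrees with the tangent of any given curve, a fact closely related to the rank-one theorem of \citet{Alberti}. For a single set of zero area, my Lemma \ref{L:planar} is a case of their result, and square-root bounds also appear in their covering theorem. I give a separate proof by a minimax argument, because I need an error bound and measurable dependence on parameters. Its starting point is a standard bilinear estimate for transversal curves; compare \citet{BO}. The link to decision theory is that, in suitable coordinates, a subjective probability is the slope of such a tangent.

\subsection{Structure of the paper}

Section \ref{S:model} sets up the model. Section \ref{S:main} contains the characterization and examples. Section \ref{S:approx} treats approximate restrictions, and Section \ref{S:population} treats populations. Section \ref{S:conclusion} offers closing comments. The proofs are in the Appendix.

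\section{The identification problem formalized}\label{S:model}

Let $S=\{s_1,\dots,s_K\}$ be the state space and $T=\{t_0,\dots,t_{N-1}\}$ the set of realizations of a proxy, called \textit{arms}, where $K,N\geq2$. An act assigns to each $(s,t)$ a lottery over a finite set $X$ of prizes. The agent maximizes expected utility, with a full-support belief $\pi$ on $S\times T$ and a utility function $u_{s,t}:X\to\R$ at each $(s,t)$. There are two prizes, say $x^+=\$100$ and $x^-=\$0$, such that she strictly prefers $x^+$ at every $(s,t)$. This observable condition is the only restriction on $u$. Normalize $u_{s,t}(x^-)=0$.

The target is her belief in the status quo arm,
$$\mu:=\pi_S(\cdot|t_0).$$
Thus $\{t_0\}$ plays the role of the uninformative event in \citet{Tsakas}.\footnote{An uninformative event that is a proper subset of $T$ can be merged into a single arm. If it is all of $T$, the results apply to the belief in each arm, but averaging these beliefs requires knowledge of $\pi_T$.} Write $\Delta$ for the set of full-support beliefs on $S$, and $\lambda$ for the uniform distribution on $\Delta$.

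Define the agent's \textit{stakes} $w$ and her normalized utilities $v$ by
$$w(s,t):=\pi_T(t)\,u_{s,t}(x^+),\qquad v_{s,t}:=u_{s,t}/u_{s,t}(x^+).$$
She evaluates an act $f$ by $\sum_{s,t}m(s,t)\,v_{s,t}(f_{s,t})$, where $v_{s,t}$ is extended linearly to lotteries, and her \textit{betting weights} are
\begin{equation}\label{E:weights}
m(s,t)\ \propto\ w(s,t)\,\pi_S(s|t).
\end{equation}
By the uniqueness of affine representations, her preferences reveal exactly $v$ and the weights $m$ up to a common positive factor. I therefore call $d=(v,m)$ her \textit{preference}, identifying proportional weights, and I denote the space of preferences by $\D$.

Her \textit{type} $\theta=\bigl(v,w,(\pi_S(\cdot|t))_{t\neq t_0}\bigr)$ collects everything except the target. The set $\Theta$ contains all types. In particular, $w$ is any strictly positive array, so she may have stakes in the proxy and may hold any belief about it. If she cares about circumstances outside $S\times T$, then $u_{s,t}$ is her conditional expected utility given $(s,t)$, so this case is covered too. A type and a belief induce the preference $d(\theta,\mu)$.

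The identification problem is visible in (\ref{E:weights}). For every $d\in\D$ and every $\mu\in\Delta$, there is a type $\theta$ with $d(\theta,\mu)=d$.

\section{Main identification result}\label{S:main}

A \textit{hypothesis} is a Borel set $H\subseteq\D$. It is a statement about behavior, so the agent's preference tells us whether she satisfies it.

\begin{definition}\label{D:robust}\textsc{(Robust identification).}
A hypothesis $H$ \textit{robustly identifies} the belief if there is a Borel rule $b:\D\to\Delta$ such that, for every $\theta\in\Theta$,
$$\lambda\bigl\{\mu:\ d(\theta,\mu)\in H\text{ and }b(d(\theta,\mu))\neq\mu\bigr\}=0.$$
\end{definition}

The same rule must serve all types. To see what this delivers, take any prior over agents under which $\mu$ has a density given $\theta$. The event that the agent satisfies $H$ and the rule errs has probability zero. Hence, whenever the prior gives $H$ positive probability, an analyst who observes a preference in $H$ is almost surely right. All such analysts can use the same rule, however much they disagree about stakes.

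For $r\in\R$, let $d^r$ be the preference obtained from $d$ by multiplying the weights $m(\cdot,t_0)$ by $e^r$. This changes the value of prizes in arm $t_0$ relative to the other arms, and leaves the betting odds within each arm intact. With $|\cdot|$ denoting Lebesgue measure, the \textit{width} of $H$ at $d$ is
$$W_H(d):=\bigl|\{r\in\R:\ d^r\in H\}\bigr|.$$

\begin{definition}\textsc{(Thin hypothesis).}
A hypothesis $H$ is \textit{thin} if, for every $\theta\in\Theta$, we have $W_H(d(\theta,\mu))=0$ for $\lambda$-almost every $\mu$.
\end{definition}

\begin{theorem}[Main identification result]\label{T:main}
A hypothesis robustly identifies the belief if and only if it is thin.
\end{theorem}

Here is the idea for two states. Each type traces a curve in $\D$ as her belief varies, and in the right coordinates its slope equals her belief. Two types who share a preference but not a belief therefore cross at an angle. One crossing is harmless, but there is a continuum of types, and the proof must handle all of them at once. It shows that crossings can defeat every rule only if they fill a set of positive area.

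For smooth hypotheses, the rule is explicit. Normalize $\sum_s m(s,t_1)=1$ and write $d=(y,z)$, where
$$y:=\bigl(v,(m(\cdot,t))_{t\neq t_0}\bigr),\qquad z:=\bigl(\log m(s,t_0)\bigr)_{s\in S}\in\R^S.$$

\begin{theorem}[Beliefs as elasticities]\label{T:formula}
Let $\Phi(y,z)$ be a real Borel function that is differentiable in $z$, and write $\Phi_s:=\partial\Phi/\partial z_s$. The hypothesis $H=\{\Phi=0,\ \sum_s\Phi_s\neq0\}$ is thin. For every type $\theta$ and $\lambda$-almost every $\mu$ with $d=d(\theta,\mu)\in H$,
\begin{equation}\label{E:formula}
\mu(s)=\frac{\Phi_s(d)}{\sum_{s'\in S}\Phi_{s'}(d)}\qquad\text{for all }s\in S.
\end{equation}
\end{theorem}

In the following examples, a story about the agent suggests an equation to check. The validity of (\ref{E:formula}) does not depend on the story being true.

\begin{example}\label{X:arm}\textsc{(One more arm).}
Take $N=K+1$ arms, with announced probabilities $\pobj(t)>0$. When the vectors $m(\cdot,t)$, $t\neq t_0$, are linearly independent, let $\gamma\in\R^S$ solve $\gamma\cdot m(\cdot,t)=\pobj(t)$ for $t\neq t_0$, and put
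$$\Phi:=\gamma\cdot m(\cdot,t_0)-\pobj(t_0).$$
Otherwise put $\Phi:=1$. Given this rank condition, an agent who meets the premises of \citet{Tsakas} satisfies $\Phi=0$. Formula (\ref{E:formula}) gives $\mu(s)=\gamma_sm(s,t_0)/\pobj(t_0)$, which is his answer. Theorem \ref{T:formula} adds that the answer is correct for almost every agent who passes the test, whether or not she meets those premises.

For instance, let the three arms be announced as equally likely. Suppose that the wife's weights on (recovery, non-recovery) are proportional to $(8.1,\,0.9)$ under the placebo, and to $(32.4,\,0.6)$ and $(48.6,\,0.4)$ under the two drugs. All three points lie on the line $m_1/81+m_2=1$. The inferred probability of recovery under the placebo is $8.1/81=0.10$, although her betting odds suggest $0.90$.
\end{example}

\begin{example}\textsc{(Hidden circumstances).}
Suppose that each state comprises finitely many circumstances $\omega$, such as degrees of recovery and side effects, which the analyst can neither list nor bet on. The wife's utility is $u_\omega$, with $u_\omega(x^-)=0$. The arms shift the probabilities of the circumstances, so she generally has stakes in the arm given the state. Let
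$$F_t:=\bigl(m(s,t)v_{s,t}(x)\bigr)_{s\in S,\,x\in X}.$$
Let $\gamma$ be the minimum-norm solution of $\gamma\cdot F_t=\pobj(t)$ for $t\neq t_0$, and put $\Phi:=\gamma\cdot F_{t_0}-\pobj(t_0)$, with $\Phi:=1$ if there is no solution.

Suppose that she accepts $\pobj$, and that the functions $u_\omega$ within each state are linearly independent, as is typical with enough prizes. Then in each state some linear functional takes the value one on every $u_\omega$, so the equations have a common solution for all $t\in T$. If her beliefs over circumstances in the other arms span the one in $t_0$, then $F_{t_0}$ is a linear combination of the other $F_t$, and hence $\Phi=0$. Her belief is identified without anyone learning what she cares about. The use of rank conditions to reach a hidden variable is related to \citet{Sadowski} and \citet{MGT}.
\end{example}

\begin{remark}\textsc{(Choosing the hypothesis).}
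A countable union of thin hypotheses is thin. The analyst may therefore search any countable list fixed in advance, such as all equations $\Phi=0$ that are polynomial in $(v,m)$ with rational coefficients, after seeing the data.
\end{remark}

\begin{remark}\label{R:noproxy}\textsc{(A proxy is needed).}
Discarding null sets of beliefs achieves nothing by itself. If $N=1$, a hypothesis robustly identifies the belief only when every type satisfies it for a null set of beliefs. This is shown after the proof of Theorem \ref{T:main}.
\end{remark}

\begin{remark}\textsc{(What remains exogenous).}
The qualifier ``almost every'' cannot be removed, and it has content. It requires the status quo belief to vary freely given the agent's utility and her beliefs in the other arms. Motivated reasoning is allowed, as long as it leaves a conditional density. On the other hand, the requirement fails if she regards another arm as an exact duplicate of $t_0$, or regards $t_0$ as a known mixture of other arms. An irrelevant coin toss is thus of no use.
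\end{remark}

\section{Approximate identification}\label{S:approx}

Data will rarely satisfy an equation exactly. In Example \ref{X:arm}, one might accept any preference for which $\gamma\cdot m(\cdot,t_0)$ is within a factor $e^{\varepsilon/2}$ of $\pobj(t_0)$. This hypothesis has width at most $\varepsilon$. The next result shows that a bound on the width is enough to bound the error.

Fix an event $A$ with $\emptyset\neq A\neq S$. Write a belief as $\mu_{p,q}$, where $p:=\mu(A)$ and $q:=(\mu(\cdot|A),\mu(\cdot|A^c))$. For a Borel function $b_A:\D\to[0,1]$, define
$$\operatorname{err}(b_A,H,\theta,q):=\int_0^1\one_H\bigl(d(\theta,\mu_{p,q})\bigr)\,\bigl|b_A\bigl(d(\theta,\mu_{p,q})\bigr)-p\bigr|\dd p.$$

\begin{theorem}[Stability]\label{T:stable}
\mbox{}
\begin{itemize}
\item[(i)] If $W_H\leq\varepsilon$ on $\D$, where $\varepsilon\geq0$, there is a Borel $b_A$ such that $\operatorname{err}(b_A,H,\theta,q)\leq2\sqrt\varepsilon$ for all $\theta$ and $q$.
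\item[(ii)] For each $\varepsilon=n^{-2}$, $n\in\mathbb N$, there is a hypothesis with $W_H\leq\varepsilon$ such that every Borel $b_A$ has $\operatorname{err}(b_A,H,\theta,q)\geq\sqrt\varepsilon/343$ for some $\theta$ and $q$.
\end{itemize}
\end{theorem}

The constants depend neither on the numbers of states, arms and prizes, nor on the size of the stakes. If $\mu(A)$ has a density bounded by $M$ given $(\theta,q)$, part (i) yields
$$\mathbb E\,\bigl|b_A(d)-\mu(A)\bigr|\ \leq\ 2M\sqrt\varepsilon+\Pr(d\notin H).$$
Apart from $M$, the right-hand side is observable. Multiplicative errors in measuring $m$ can be absorbed into $w$, so the inequality also covers them when the density bound holds conditional on the errors.

\section{Identification in a population}\label{S:population}

A \textit{population} is a Borel probability measure $\nu$ on $\Theta\times\Delta$. It is \textit{diffuse} if $\mu$ has a density given $\theta$. Equivalently, $\nu(B)=0$ for every Borel set $B$ whose sections $B_\theta$ are all $\lambda$-null. The analyst observes each agent's preference, and knows the distribution $P$ of preferences that $\nu$ generates.

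Let $\bar P$ be the distribution of $d^R$, where $d\sim P$ and $R$ is an independent standard normal variable. By the Lebesgue decomposition, there is a Borel set $H_P$ such that $\bar P(H_P)=0$ and the restriction of $P$ to the complement of $H_P$ is absolutely continuous with respect to $\bar P$. I call $H_P$ the \textit{singular set}. It is determined by $P$ up to a $P$-null set.

\begin{theorem}[All or nothing]\label{T:population}
Let $P$ be generated by a diffuse population.
\begin{itemize}
\item[(i)] There is a Borel rule $b$, depending only on $P$, such that in every diffuse population that generates $P$, almost every agent with $d\in H_P$ has belief $b(d)$.
\item[(ii)] Let $g:\D\times\Delta\to\R_+$ be any Borel function with $\int g(d,\mu)\dd\lambda(\mu)=1$ for all $d$. There is a diffuse population that generates $P$ in which, conditional on a preference $d\notin H_P$, the belief has density $g(d,\cdot)$.
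\end{itemize}
\end{theorem}

Thus the data determine whose beliefs are identified. For these agents, relative utilities across states are identified as well, since $u_{s,t_0}$ is proportional to $m(s,t_0)v_{s,t_0}/\mu(s)$, with a factor that does not depend on $s$.

It remains to show that the singular set can be made large. Any arm $t$ can take the role of $t_0$ in the definitions above. Call a population \textit{fully diffuse} if it is diffuse for each choice of $t$, and say that an agent is \textit{identified in arm $t$} if her preference lies in the corresponding singular set $H_P^t$. Her \textit{relative stakes} are the array $w/\sum_{s,t}w(s,t)$.

\begin{theorem}[Finite-dimensional heterogeneity]\label{T:dimension}
Let $k\geq0$ be an integer. Consider a fully diffuse population whose relative stakes lie almost surely in a set of Hausdorff dimension less than $k+1$.
\begin{itemize}
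\item[(i)] If $N\geq k+2$, almost every agent is identified in all but at most $k$ arms.
\item[(ii)] Let $j\geq2$. Suppose that for every set $J$ of $j$ arms other than $t_0$ there is a Borel function $G_J$, homogeneous of degree one, such that $w(\cdot,t_0)=G_J(w|_{S\times J})$ almost surely. If $N\geq k+j+1$, almost every agent is identified in arm $t_0$.
\end{itemize}
\end{theorem}

The analyst needs to know neither $k$, nor the set of stakes, nor the functions $G_J$, because the rule in Theorem \ref{T:population} uses only $P$. The bounds in (i) are sharp. If the stakes in some arms are multiplied by independent lognormal factors, almost no agent is identified in those arms. Doing so in $k$ arms, or in all arms when $N=k+1$, takes only $k$ dimensions.

\begin{example}\textsc{(Many wives).}
Suppose that there are countably many kinds of wives, each with its own unknown stakes in both health and treatment. Then $k=0$, and a trial with one drug and a placebo identifies almost every wife's belief in a fully diffuse population, for any number of health states. By comparison, the single-agent method of \citet{Tsakas} requires at least $K$ arms and no stakes in the treatment.
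\end{example}

\section{Conclusion}\label{S:conclusion}

Assumptions about stakes can be replaced by regularities in observed behavior, provided that beliefs vary freely. The regularities that serve this purpose are exactly the thin ones, and a population reveals the essentially largest of them through its singular set. A model of utility remains useful for suggesting where to look, but the inferred belief no longer depends on that model being correct. The analysis maintains expected utility, and the population results treat the distribution of preferences as known. I have not addressed estimation from a finite sample.

\appendix
\numberwithin{equation}{section}

\section{Proofs}

I first record two coordinate systems and prove two lemmas about plane curves. Theorem \ref{T:stable} is then proved before Theorem \ref{T:main}, which uses it.

In the coordinates $(y,z)$, equation (\ref{E:weights}) reads
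\begin{equation}\label{E:shift}
d(\theta,\mu)=\bigl(y(\theta),\,c(\theta)+\log\mu\bigr),\qquad
c_s(\theta):=\log\frac{w(s,t_0)}{\sum_{s'}w(s',t_1)\pi_S(s'|t_1)}.
\end{equation}
Every pair $(y,c)$ with $c\in\R^S$ comes from a type $\theta(y,c)$ that depends continuously on it. Namely, take uniform beliefs and $w(s,t)=Km(s,t)$ in the arms $t\neq t_0$, and take $w(s,t_0)=e^{c_s}$. Passing from $d$ to $d^r$ adds $r$ to every coordinate of $z$. The function $W_H$ is Borel by Tonelli's theorem, and $W_H(d^r)=W_H(d)$.

\begin{lemma}\label{L:thin}
(i) $H$ is thin if and only if $H_y:=\{z:(y,z)\in H\}$ is Lebesgue-null for every $y$. (ii) For every $H$, the hypothesis $H^\circ:=H\cap\{W_H=0\}$ has width zero everywhere.
\end{lemma}

\begin{proof}
(i) For each $c$, the map $(\mu,r)\mapsto c+\log\mu+(r,\dots,r)$ is a diffeomorphism from $\Delta\times\R$ onto $\R^S$. So $|H_{y(\theta)}|=0$ if and only if $W_H(d(\theta,\mu))=0$ for almost every $\mu$. Every $y$ equals $y(\theta)$ for some $\theta$.

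(ii) If $W_H(d)=0$, then $W_{H^\circ}(d)=0$. If $W_H(d)>0$, then no $d^r$ belongs to $H^\circ$.
\end{proof}

For the second coordinate system, fix an event $A$ and let $m_A:=\sum_{s\in A}m(s,t_0)$. Write $d=(\eta,\zeta)$, where $\eta$ consists of $y$ and the two vectors $(m(s,t_0)/m_A)_{s\in A}$ and $(m(s,t_0)/m_{A^c})_{s\notin A}$, and
$$\zeta:=\bigl(\log(m_A/m_{A^c}),\ -\log m_{A^c}\bigr)\in\R^2.$$
This identifies $\D$ homeomorphically with a product $Y\times\R^2$. Passing to $d^r$ lowers $\zeta_2$ by $r$ and changes nothing else.

Fix $(\theta,q)$ and let $p$ vary. Then $\eta$ is constant, while $m_A=p\alpha$ and $m_{A^c}=(1-p)\beta$, where $\alpha:=\sum_{s\in A}e^{c_s}\mu(s|A)$ and $\beta:=\sum_{s\notin A}e^{c_s}\mu(s|A^c)$. Define
$$\sigma(\ell):=\frac{e^\ell}{1+e^\ell},\qquad\Gamma(\ell):=\bigl(\ell,\ \log(1+e^\ell)\bigr).$$
For $p=\sigma(\ell)$ we obtain
\begin{equation}\label{E:curve}
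\zeta=a+\Gamma(\ell),\qquad a:=\bigl(\log(\alpha/\beta),\,-\log\beta\bigr).
\end{equation}
So the preference moves along a translate of $\Gamma$, whose slope is $\sigma(\ell)=p$.

For a Borel set $E\subseteq\R^2$, a Borel function $\tau:\R^2\to[0,1]$ and $a\in\R^2$, put
$$L(\tau,E,a):=\int_\R\one_E\bigl(a+\Gamma(\ell)\bigr)\,\bigl|\tau\bigl(a+\Gamma(\ell)\bigr)-\sigma(\ell)\bigr|\dd\ell.$$

\begin{lemma}\label{L:compact}
If $C\subseteq\R^2$ is compact and $|C|<\delta$, there is a Borel $\tau:\R^2\to[0,1]$ such that $L(\tau,C,a)\leq\sqrt{\delta/2}$ for every $a\in\R^2$.
\end{lemma}

\begin{proof}
We may assume that $C$ is nonempty. Choose $\delta_0>0$ such that the open $\delta_0$-neighborhood $O$ of $C$ has $|O|<\delta$. For a continuous, compactly supported probability density $\varphi$ on $\R^2$, put $\kappa(\zeta,\ell):=\varphi(\zeta-\Gamma(\ell))$ and
$$\mathcal R(\tau,\varphi):=\int L(\tau,O,a)\varphi(a)\dd a=\int_O\int_\R|\tau(\zeta)-\sigma(\ell)|\,\kappa(\zeta,\ell)\dd\ell\dd\zeta.$$

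\noindent\textsc{Step 1: one distribution of curves.} Fix $\varphi$ and define
$$\rho(\zeta):=\int\kappa(\zeta,\ell)\dd\ell,\qquad
I(\zeta):=\iint|\sigma(\ell)-\sigma(\ell')|\,\kappa(\zeta,\ell)\kappa(\zeta,\ell')\dd\ell\dd\ell'.$$
The function $\rho$ is bounded, because $\varphi$ is bounded with compact support and the first coordinate of $\Gamma(\ell)$ is $\ell$.

The map $(\ell,\ell')\mapsto\Gamma(\ell)-\Gamma(\ell')$ is injective on $\{\ell\neq\ell'\}$. Indeed, its first coordinate gives $\ell-\ell'$, and for a fixed nonzero difference its second coordinate is strictly monotone in $\ell'$, since $\sigma$ is strictly increasing. Its Jacobian determinant is $\sigma(\ell)-\sigma(\ell')$. Substituting $a=\zeta-\Gamma(\ell)$ and then changing variables gives
\begin{equation}\label{E:bilinear}
\int I(\zeta)\dd\zeta=\int\varphi(a)\iint\varphi\bigl(a+\Gamma(\ell)-\Gamma(\ell')\bigr)\,|\sigma(\ell)-\sigma(\ell')|\dd\ell\dd\ell'\dd a\ \leq\ 1.
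\end{equation}
Let $\tau_\varphi(\zeta):=\rho(\zeta)^{-1}\int\sigma(\ell)\kappa(\zeta,\ell)\dd\ell$ where $\rho(\zeta)>0$, and $\tau_\varphi(\zeta):=0$ elsewhere. Put $h(\zeta):=\int|\tau_\varphi(\zeta)-\sigma(\ell)|\kappa(\zeta,\ell)\dd\ell$. Jensen's inequality gives $\rho h\leq I$. Also $h\leq\rho/2$, since a $[0,1]$-valued random variable has mean absolute deviation at most $1/2$. Hence $h^2\leq I/2$. By the Cauchy--Schwarz inequality and (\ref{E:bilinear}),
$$\mathcal R(\tau_\varphi,\varphi)=\int_Oh(\zeta)\dd\zeta\leq\sqrt{\delta/2}.$$

\noindent\textsc{Step 2: all distributions of curves.} I use the following minimax theorem \citep{Fan}. Let $\mathcal T$ be a compact convex subset of a Hausdorff topological vector space, and let $\mathcal P$ be a convex set. If a real function on $\mathcal T\times\mathcal P$ is convex and lower semicontinuous in its first argument and concave in its second, then $\min_{\mathcal T}\sup_{\mathcal P}=\sup_{\mathcal P}\min_{\mathcal T}$.

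Take $\mathcal T:=\{\tau\in L^2(O):0\leq\tau\leq1\}$ with the weak topology, and let $\mathcal P$ be the set of densities $\varphi$ as above. The function $\mathcal R$ is affine in $\varphi$. It is convex in $\tau$, and norm-continuous because $\rho$ is bounded, so it is weakly lower semicontinuous. By Step 1, there is $\tau_0\in\mathcal T$ with $\mathcal R(\tau_0,\varphi)\leq\sqrt{\delta/2}$ for all $\varphi\in\mathcal P$. Choose a $[0,1]$-valued Borel version and extend it by zero.

\medskip\noindent\textsc{Step 3: every curve.} Take $\psi\in\mathcal P$ supported in the ball of radius $\delta_0/2$ about the origin, and let $\tau(\zeta):=\int\tau_0(\zeta+a')\psi(a')\dd a'$. If $\zeta\in C$ and $\psi(a')>0$, then $\zeta+a'\in O$. So, by Jensen's inequality, every $a$ satisfies
\[
L(\tau,C,a)\leq\int L(\tau_0,O,a+a')\psi(a')\dd a'=\mathcal R\bigl(\tau_0,\psi(\cdot-a)\bigr)\leq\sqrt{\delta/2}.\qedhere
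\]
\end{proof}

\begin{lemma}\label{L:planar}
Let $Y$ be a measurable space, let $\varepsilon\geq0$, and let $E\subseteq Y\times\R^2$ be product-measurable with $|E_\eta|\leq\varepsilon$ for all $\eta$. There is a measurable $\tau:Y\times\R^2\to[0,1]$ such that $L(\tau(\eta,\cdot),E_\eta,a)\leq\sqrt\varepsilon$ for all $\eta\in Y$ and $a\in\R^2$.
\end{lemma}

\begin{proof}
\textsc{Step 1: covering.} Enumerate the half-open dyadic squares of side at most one as $Q_1,Q_2,\dots$. Call a set \textit{simple} if it has the form $\bigcup_iY_i\times Q_i$ with measurable, possibly empty, sets $Y_i$. I claim that for every measurable $F\subseteq Y\times\R^2$ and every $\delta>0$ there is a simple $U\supseteq F$ with $|U_\eta\setminus F_\eta|<\delta$ for all $\eta$.

The class of sets with this property is closed under countable unions, by using errors $\delta2^{-i}$. It therefore suffices to work inside $Y\times Q$ for a unit dyadic square $Q$. There the class contains the algebra of finite unions of products $Y'\times Q_i$, which generates the product $\sigma$-algebra. Suppose that sets $F^n$ in the class decrease to $F$, and take simple covers $U^n$ of $F^n$ with error $\delta/2$. Let $n(\eta)$ be the first $n$ with $|F^n_\eta\setminus F_\eta|<\delta/2$. It is finite and measurable. The set whose section at $\eta$ is $U^{n(\eta)}_\eta$ is simple and covers $F$ with error less than $\delta$. The claim follows from the monotone class theorem.

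\medskip\noindent\textsc{Step 2: $\varepsilon>0$.} Put $\delta_0:=9\varepsilon/8$, and $\delta_j:=2\cdot4^{-j-2}\varepsilon$ for $j\geq1$. Then
$$\sum_{j\geq0}\sqrt{\delta_j/2}=\tfrac34\sqrt\varepsilon+\tfrac14\sqrt\varepsilon=\sqrt\varepsilon.$$
Take a simple $U=\bigcup_iY_i\times Q_i\supseteq E$ with $|U_\eta|<\delta_0$ for all $\eta$. Let $V_n(\eta)$ be the union of those $Q_i$ with $i\leq n$ and $\eta\in Y_i$. Put $n_0:=0$, and let $n_j=n_j(\eta)$ be the first $n>n_{j-1}$ with $|U_\eta\setminus V_n(\eta)|<\delta_j$. The sets
$$B_j(\eta):=V_{n_{j+1}}(\eta)\setminus V_{n_j}(\eta),\qquad j\geq0,$$
partition $U_\eta$. Each is a finite union of dyadic squares whose closure has area less than $\delta_j$. Moreover, $B_j(\eta)$ takes countably many values, each on a measurable set of $\eta$.

For each of the countably many pairs $(j,B)$ that occur, fix a function $\tau_{j,B}$ by applying Lemma \ref{L:compact} to the closure of $B$ and to $\delta_j$. Set $\tau(\eta,\zeta):=\tau_{j,B_j(\eta)}(\zeta)$ for $\zeta\in B_j(\eta)$, and $\tau:=0$ outside $U$. This function is measurable. Summing the bounds over $j$ gives the result.

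\medskip\noindent\textsc{Step 3: $\varepsilon=0$.} Obtain $\tau_n$ from Step 2 with $4^{-n}$ in place of $\varepsilon$, and put $\tau:=\limsup_n\tau_n$. For all $\eta$ and $a$ we have $\sum_nL(\tau_n(\eta,\cdot),E_\eta,a)<\infty$. Hence $\tau_n(\eta,a+\Gamma(\ell))\to\sigma(\ell)$ for almost every $\ell$ with $a+\Gamma(\ell)\in E_\eta$. Thus $L(\tau(\eta,\cdot),E_\eta,a)=0$.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{T:stable}}}]
(i) Use the coordinates $(\eta,\zeta)$. For $j\in\mathbb Z$, let $E^j:=H\cap\{j\leq\zeta_1<j+1\}$. Since $W_H\leq\varepsilon$, every section $E^j_\eta$ has area at most $\varepsilon$. On the strip $\{j\leq\zeta_1<j+1\}$, let $b_A$ be the function that Lemma \ref{L:planar} provides for $E^j$. By (\ref{E:curve}) and $\mathrm dp=\sigma'(\ell)\dd\ell$,
$$\operatorname{err}(b_A,H,\theta,q)\leq\sqrt\varepsilon\,\sum_{j\in\mathbb Z}\ \sup_{j\leq a_1+\ell<j+1}\sigma'(\ell).$$
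On an interval of length one, the supremum of $\sigma'$ is at most the integral of $\sigma'+|\sigma''|$. The sum is therefore at most $\int_\R(\sigma'+|\sigma''|)=3/2$.

\medskip\noindent(ii) Put $\xi:=m_A/m_{A^c}$ and $\chi:=1/m_{A^c}$. Fix $y$ and $q$, and consider the types $\theta(y,c)$ with $e^{c_s}=\alpha$ on $A$ and $e^{c_s}=\beta$ on $A^c$. They all have the same $\eta$, so on their preferences $b_A$ is a function of $(\xi,\chi)$. Such a type moves along the line $\chi=\xi/\alpha+1/\beta$, with $p=\xi/(\alpha\chi)$. Define
$$I_1:=\bigcup_{i=0}^{n-1}\Bigl[3+\frac in,\ 3+\frac in+\frac1{n^2}\Bigr],\qquad I_2:=\Bigl[1,\ 1+\frac1n\Bigr],$$
and $H:=\{\chi-\xi\in I_1,\ \chi-2\xi\in I_2\}$. Both $I_1$ and $I_2$ have measure $1/n$. In the $(\xi,\chi)$-plane, $H$ has area $n^{-2}$ and lies in $[1,3]\times[4,7]$. An interval of length $1/n$ meets $I_1$ in measure at most $n^{-2}$. So each section of $H$ with $\xi$ fixed has measure at most $n^{-2}$, and integrating $\mathrm d\chi/\chi$ over it gives $W_H\leq n^{-2}$.

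For $j\in\{1,2\}$, average the error over the lines $\chi=j\xi+\iota$, with $\iota$ uniform on $I_j$. On such a line, $\mathrm dp/\mathrm d\xi=j\iota/\chi^2\geq2/49$ within $H$. So the average is at least
$$\frac{2n}{49}\iint_H\Bigl|b_A(\xi,\chi)-\frac{j\xi}{\chi}\Bigr|\dd\xi\dd\chi.$$
The two integrands add up to at least $\xi/\chi\geq1/7$. Hence the two averages add up to at least $2/(343n)$, and some line has error at least $1/(343n)$.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{T:main}}}]
\textsc{Sufficiency:} Let $H$ be thin. For each type, the beliefs with $d(\theta,\mu)\in H\setminus H^\circ$ form a null set, so it suffices to treat $H^\circ$. By Lemma \ref{L:thin}(ii), Theorem \ref{T:stable}(i) applies to $H^\circ$ with $\varepsilon=0$ and $A=\{s\}$. It gives a Borel $b_s$ such that, for every $(\theta,q)$, we have $b_s(d(\theta,\mu_{p,q}))=p$ for almost every $p$ with $d(\theta,\mu_{p,q})\in H^\circ$. The map $(p,q)\mapsto\mu_{p,q}$ is a diffeomorphism onto $\Delta$. By Fubini's theorem, $b_s(d(\theta,\mu))=\mu(s)$ for $\lambda$-almost every $\mu$ with $d(\theta,\mu)\in H^\circ$. Let $b:=(b_s)_{s\in S}$ where this vector belongs to $\Delta$, and let $b$ be the uniform belief elsewhere.

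\medskip\noindent\textsc{Necessity:} Let $b$ be as in Definition \ref{D:robust}, and fix $y$. Apply the definition to $\theta(y,c)$, integrate over $c\in\R^S$, and substitute $z=c+\log\mu$:
\begin{align*}
0&=\int_{\R^S}\int_\Delta\one_{H_y}(c+\log\mu)\,\one\{b(y,c+\log\mu)\neq\mu\}\dd\lambda(\mu)\dd c\\
&=\int_{H_y}\lambda\{\mu:\mu\neq b(y,z)\}\dd z\ =\ |H_y|.
\end{align*}
By Lemma \ref{L:thin}(i), $H$ is thin.
\end{proof}

For Remark \ref{R:noproxy}, note that when $N=1$ we have $y=v$, and $z$ is observed only up to a common additive constant. So $H_y$ can be viewed as a subset of $\R^S$ that is invariant under adding constants. The necessity argument still gives $|H_y|=0$. By invariance, $\lambda\{\mu:c+\log\mu\in H_y\}=0$ for every $c$.

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{T:formula}}}]
The partial derivatives are limits of Borel functions, so $H$ is Borel. If $d^r\in H$, then $r$ is a zero of $r'\mapsto\Phi(d^{r'})$ at which the derivative $\sum_s\Phi_s$ is nonzero. Such zeros are isolated, hence countable, so $W_H=0$ everywhere.

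Fix $s$, take $A=\{s\}$, and fix $(\theta,q)$. By (\ref{E:shift}), the function $f(p):=\Phi(d(\theta,\mu_{p,q}))$ has derivative
$$f'(p)=\frac{\Phi_s}{p}-\frac{\sum_{s'\neq s}\Phi_{s'}}{1-p}.$$
All but countably many zeros of $f$ are limits of other zeros, and at these $f'(p)=0$. This equation says that $\Phi_s=p\sum_{s'}\Phi_{s'}$, which on $H$ is (\ref{E:formula}). Fubini's theorem over $q$ completes the proof.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{T:population}}}]
Let $\nu$ be a diffuse population that generates $P$, and let $P^a$ be the restriction of $P$ to the complement of $H_P$. The normal distribution is equivalent to Lebesgue measure. Hence, for every hypothesis $H$,
\begin{equation}\label{E:barP}
\bar P(H)=0\iff W_H=0\quad P\text{-almost everywhere}.
\end{equation}
If $H$ is thin, the right-hand side holds because $\nu$ is diffuse. As $P^a\ll\bar P$, it follows that
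\begin{equation}\label{E:nothin}
P^a(H)=0\quad\text{for every thin }H.
\end{equation}

\noindent(i) By (\ref{E:barP}), $P(H_P\setminus H_P^\circ)=0$. By Lemma \ref{L:thin}(ii), $H_P^\circ$ is thin. Let $b$ be the rule that Theorem \ref{T:main} provides for it. The Borel set of pairs $(\theta,\mu)$ with $d(\theta,\mu)\in H_P^\circ$ and $b(d(\theta,\mu))\neq\mu$ has $\lambda$-null sections. So it is null in every diffuse population.

\medskip\noindent(ii) Let $\nu_1$ be the restriction of $\nu$ to $\{d(\theta,\mu)\in H_P\}$. Let $\nu_2$ be the image of the measure $g(d,\mu)\dd P^a(d)\dd\lambda(\mu)$ under the map
$$\bigl((y,z),\mu\bigr)\mapsto\bigl(\theta(y,z-\log\mu),\,\mu\bigr).$$
By (\ref{E:shift}), the agent on the right has preference $(y,z)$. So $\nu_1+\nu_2$ generates $P$ and has the required conditional densities.

To check that it is diffuse, let $B$ be a Borel set with $\lambda$-null sections. Then $\nu_1(B)\leq\nu(B)=0$. Put $f(y,z):=\lambda\{\mu:(\theta(y,z-\log\mu),\mu)\in B\}$. For every $y$, Tonelli's theorem and the substitution $c=z-\log\mu$ give
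$$\int f(y,z)\dd z=\int\lambda\bigl(B_{\theta(y,c)}\bigr)\dd c=0.$$
Thus $\{f>0\}$ is thin by Lemma \ref{L:thin}(i), and $P^a$-null by (\ref{E:nothin}). Therefore $\nu_2(B)=0$.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{T:dimension}}}]
(i) Let $U$ be a set of $k+1$ arms, and let $P'$ be the restriction of $P$ to the preferences outside $\bigcup_{t\in U}H_P^t$. It suffices to prove that $P'=0$. Choose an arm $t_*\notin U$. For $V\subseteq U$, define the observable vector
$$Z_V:=\Bigl(\log\frac{m(s,t)}{m(s_1,t_*)}\Bigr)_{(s,t)\in S\times(V\cup\{t_*\}),\ (s,t)\neq(s_1,t_*)}.$$
I claim that $P'(Z_V\in B)=0$ for every Lebesgue-null Borel set $B$, and argue by induction on the size of $V$.

Given $w$, the vector $Z_\emptyset$ is a diffeomorphic image of $\pi_S(\cdot|t_*)$. So the claim for $V=\emptyset$ follows from diffuseness in arm $t_*$. Now let $V=V'\cup\{t\}$ with $t\notin V'$, and let $B$ be null. Let $B'$ be the set of values of $Z_{V'}$ over which the section of $B$ has positive measure. It is Borel and null, so $P'(Z_{V'}\in B')=0$ by induction. The hypothesis $\{Z_V\in B,\ Z_{V'}\notin B'\}$ is thin for arm $t$, by Lemma \ref{L:thin}(i) with $(t,t_*)$ in place of $(t_0,t_1)$. By (\ref{E:nothin}) for arm $t$, it is $P'$-null. This proves the claim.

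The vector $Z_U$ has $K(k+2)-1$ coordinates. It is a smooth function of the relative stakes and of $k+2$ beliefs, each of which has $K-1$ degrees of freedom. Taking a product with an open subset of $\R^n$ raises Hausdorff dimension by at most $n$, and smooth maps do not raise it \citep[Chapters 2 and 7]{Falconer}. So $Z_U$ lies almost surely in a set of dimension less than
$$k+1+(K-1)(k+2)=K(k+2)-1.$$
Such a set is contained in a Lebesgue-null Borel set. By the claim, $P'=0$.

\medskip\noindent(ii) Delete arm $t_0$. The reduced population is fully diffuse, since conditional densities persist when one conditions on fewer variables. Its relative stakes are a smooth function of the original ones, so they satisfy the same dimension bound. It has $N-1\geq k+j\geq k+2$ arms, and its preferences are functions of $y$.

By part (i), almost every agent is identified in at least $j$ of these arms. Let $J(y)$ consist of the first $j$ of them. By Theorem \ref{T:population}(i), there are Borel functions $b^t$ such that, almost surely, $\pi_S(\cdot|t)=b^t(y)$ for all $t\in J(y)$. By (\ref{E:weights}), (\ref{E:shift}) and homogeneity, almost surely
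$$\bigl(e^{c_s(\theta)}\bigr)_{s\in S}=G_{J(y)}\Bigl(\bigl(m(s,t)/b^t_s(y)\bigr)_{s\in S,\ t\in J(y)}\Bigr).$$
Hence $c(\theta)$ almost surely equals a Borel function $\hat c(y)$. Since $\mu$ sums to one, $P$ is concentrated on
$$H:=\Bigl\{(y,z):\ \sum_{s\in S}e^{z_s-\hat c_s(y)}=1\Bigr\}.$$
For each $d$, exactly one $r$ has $d^r\in H$, so $H$ is thin. By (\ref{E:nothin}), $P^a=0$. That is, $P(H_P)=1$.
\end{proof}

\end{document}
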